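# A strongly compact cardinal makes $\omega_1$ supercompact in the Chang-plus model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if there is a strongly compact cardinal, then $\omega_1$ is supercompact in Woodin's model $C^+$, the Chang model with the club filters adjoined. For a set model it suffices that every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. Thus strong compactness in ZFC is strictly stronger than supercompactness of $\omega_1$ in ZF + DC. The proof uses no mice, iteration trees or long games. If the cardinal is also a limit of Woodin cardinals, the model satisfies $\mathsf{AD}_{\mathbb R}$.

## 1. Introduction

In ZF + DC, $\omega_1$ is *$X$-strongly compact* if $\mathcal P_{\omega_1}(X)$ carries a countably complete fine ultrafilter, and *$X$-supercompact* if it carries a normal one. Omitting $X$ means "for all $X$". Trang and Wilson [TW] computed the strength of the first levels of strong compactness. They closed by asking for the strength of the two global theories, and whether they are equiconsistent. Behind this stands the classical problem of whether strong compactness can produce supercompactness.

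### Previous results

Let $C^+=L(\mathrm{Ord}^\omega)[F]$, where $F$ is the predicate for the club filters on the sets $\mathcal P_{\omega_1}(\lambda^\omega)$. Models in which $\omega_1$ is supercompact have been obtained as follows.

- Takeuti [Ta] collapsed a supercompact cardinal. From a strongly compact cardinal, his method gives strong compactness of $\omega_1$.
- Woodin showed that $C^+\models$ "AD + $\omega_1$ is supercompact" if there is a proper class of Woodin limits of Woodin cardinals (see [IT]).
- Steel [St2], building on Gappo and Sargsyan, reached the same conclusion from a proper class of Woodin cardinals and a suitable hod pair with a measurable Woodin cardinal.
- Blue, Larson and Sargsyan [BLS1] showed that "$\mathsf{AD}_{\mathbb R}$ + $\omega_1$ is supercompact" is weaker than a Woodin limit of Woodin cardinals.

The known lower bounds for a strongly compact cardinal come from failures of square. The best is a model of the Largest Suslin Axiom, due to Sargsyan and Trang [ST] (see [BLS2]). To my knowledge, it was not known whether a strongly compact cardinal gives the consistency of "$\omega_1$ is supercompact".

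A regular uncountable $\kappa$ is *$\kappa$-compact* if every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. This follows from $2^\kappa$-strong compactness and implies measurability. Improving a bound of Gitik, Hayut [H] showed that it gives an inner model with proper classes of Woodin and strong cardinals.

### New results

**Theorem A.** If there is a strongly compact cardinal, then $C^+\models$ ZF + DC + "$\omega_1$ is supercompact".

**Theorem B.** If $\kappa$ is $\kappa$-compact, then $(C^+)^{V_\kappa}$ is a transitive set model of ZF + DC + "$\omega_1$ is supercompact".

So a $\kappa$-compact cardinal, and hence a strongly compact cardinal, is *strictly* stronger in consistency strength than both theories in the question of Trang and Wilson. In particular, the equiconsistency between a measurable cardinal and measurability of $\omega_1$ has no analogue for strong compactness.

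By [TW], "ZF + DC + $\omega_1$ is $\mathcal P(\omega_1)$-strongly compact" is equiconsistent with AD. Adding one fragment of choice, which is true in Takeuti's models, raises this theory above full supercompactness.

**Corollary C** (ZF + DC). Let $\eta$ be the least ordinal that does not inject into $\mathcal P(\omega_1)$. Suppose that $\omega_1$ is $\mathcal P(\omega_1)$-strongly compact and that $\mathcal P_{\omega_1}(\eta)$ has a wellorderable cofinal subset. Then there is a transitive set model of ZF + DC + "$\omega_1$ is supercompact".

**Theorem D.** If the cardinal in Theorem A or B is also a limit of Woodin cardinals, then the corresponding model satisfies $\mathsf{AD}^+$ and $\mathsf{AD}_{\mathbb R}$.

I do not settle the equiconsistency question of [TW] for arbitrary models of ZF + DC. I also do not know whether Theorem D needs the Woodin cardinals.

### Method and credit

Compactness makes Woodin's countable stationary tower up to $\kappa$ well behaved, even if there are no Woodin cardinals. The generic embedding $j$ can moreover be steered. As a result, if $A$ is stationary and costationary, then $j(A)$ does not belong to the Solovay model determined by the reals of the extension. But $j$ sends the first level of $C^+$ containing such an $A$ into that Solovay model. So there is no such level.

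Step 2 of Lemma 3.2 adapts Shelah's proof of semistationary reflection [Sh, Ch. XIII]. Lemma 3.1 is a form of the main equivalence in [H]. The countable tower without Woodin cardinals was studied by Fuchs [F] and by Matsubara and Usuba [MU], and Lemma 4.1 is the standard argument. Steering tower generics goes back to Woodin's $\Sigma^2_1$ and $\Sigma^2_2$ theorems [L1, KLZ]. The measure in Section 5 is the familiar one on a Solovay model (see [Tr]).

## 2. Preliminaries

We work in ZFC. Reals are subsets of $\omega$.

For $Z\neq\emptyset$, a *club* in $\mathcal P_{\omega_1}(Z)$ is the set of countable subsets of $Z$ closed under some function $Z^{<\omega}\to Z$. These sets generate the usual club filter. We will use the following observation.

> $(\ast)$ If an inner model is closed under $\omega$-sequences, then its clubs are clubs.

A *filtration* of $Z$ is a continuous $\subseteq$-increasing $\omega_1$-sequence of countable sets with union $Z$. Any two filtrations of $Z$ agree on a club of indices. A filtration lies in any given club of $\mathcal P_{\omega_1}(Z)$ on a club of indices.

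### The model

A *pair* is a tuple $(\lambda,A)$ with $\lambda$ an infinite ordinal and $A\subseteq\mathcal P_{\omega_1}(\lambda^\omega)$. It is *decided* if $A$ contains or is disjoint from a club. Let $F$ be the class of pairs in which $A$ contains a club. Put
$$C_0=\emptyset,\qquad C_{\alpha+1}=\mathrm{Def}(C_\alpha,\in,F\cap C_\alpha)\cup\mathrm{trcl}(\{\alpha^\omega\}),$$
and take unions at limits. Then $C^+=\bigcup_\alpha C_\alpha$ is an inner model of ZF to which $F$ is amenable. For inaccessible $\kappa$ we have $C_\kappa=(C^+)^{V_\kappa}$.

**Lemma 2.1.** Let $C$ be $C^+$, or $C_\kappa$ with $\kappa$ inaccessible. If every pair in $C$ is decided, then $C\models$ ZF + DC + "$\omega_1$ is supercompact".

*Proof.* Every element of $C_\alpha$ is given by a finite term built from formulas, ordinals below $\alpha$, and members of $\alpha^\omega$. So every nonempty $X\in C$ is the range of some $\pi:\lambda^\omega\to X$ in $C$. Hence $C$ is closed under $\omega$-sequences and satisfies DC.

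The club filter on $\mathcal P_{\omega_1}(\lambda^\omega)$, restricted to $C$, belongs to $C$. There it is fine, normal and countably complete, and it is an ultrafilter by hypothesis. Its image under $\sigma\mapsto\pi''\sigma$ witnesses $X$-supercompactness. ∎

### The countable tower

See [L1, Ch. 2] for this material. For inaccessible $\delta$, let $\mathbb Q_\delta$ be the set of $a\in V_\delta$ that are stationary in $\mathcal P_{\omega_1}(\cup a)$. Put $b\le a$ if $\cup a\subseteq\cup b$ and $X\cap\cup a\in a$ for all $X\in b$.

A generic $G\subseteq\mathbb Q_\delta$ gives an elementary embedding $j:V\to N$. The elements of $N$ are the classes $[f]$ of functions $f\in V$ with domain $\mathcal P_{\omega_1}(Z)$, for $Z\in V_\delta$. Łoś's theorem holds, and so do the following facts.

- *Normality.* If $c\in G$, $r\in V$, and $r(X)\in X$ for all but nonstationarily many $X\in c$, then $r$ is constant on a subset of $c$ that lies in $G$. In particular, $N$ is an $\omega$-model.
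- If $N$ is wellfounded, and taken transitive, then $[f]=j(f)(j''Z)$. Also, $a\in G$ iff $j''\cup a\in j(a)$.

### Lévy collapses

We use the following standard fact [L1, §3.1].

**Fact 2.2.** Let $\delta$ be inaccessible in an inner model $M$ of ZFC. Let $\sigma$ be a nonempty set of reals such that:

1. each $x\in\sigma$ lies in a generic extension of $M$ by a poset in $V_\delta^M$;
2. $\mathbb R\cap M[x,y]\subseteq\sigma$ for all $x,y\in\sigma$;
3. each $\alpha<\delta$ is countable in $M[x]$ for some $x\in\sigma$.

Then in some generic extension there is an $M$-generic $g\subseteq\mathrm{Col}(\omega,{<}\delta)$ with $\sigma=\mathbb R\cap M[g]$.

If $\sigma$ and $V_{\delta+1}^M$ are countable, such a $g$ exists outright, by $\Sigma^1_1$ absoluteness.

## 3. End-extensions from compactness

From now on, $\kappa$ is $\kappa$-compact and $U$ is a normal ultrafilter on $\kappa$.

**Lemma 3.1.** Suppose $|I|\le2^\kappa$, $0<|R|<\kappa$, and $h_u:u\to R$ for each $u\in\mathcal P_\kappa(I)$. Then there is $h:I\to R$ such that for every $v\in\mathcal P_\kappa(I)$ there is $u\supseteq v$ with $h\restriction v=h_u\restriction v$.

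*Proof.* Regard $I$ as a set of functions $\kappa\to2$. Let $\langle p_\alpha:\alpha<\kappa\rangle$ list the maps $i\mapsto q(i\restriction\beta)$, where $\beta<\kappa$ and $q:2^\beta\to R$. Every function from a member of $\mathcal P_\kappa(I)$ to $R$ is extended by some $p_\alpha$. So the sets
$$E_v=\{\alpha<\kappa:\exists u\supseteq v\ \ p_\alpha\restriction v=h_u\restriction v\}$$
are nonempty. They decrease as $v$ grows, so they generate a $\kappa$-complete filter on $\kappa$.

Extend this filter to a $\kappa$-complete ultrafilter, and let $h(i)$ be the value of $p_\alpha(i)$ for almost all $\alpha$. Given $v$, almost every $\alpha$ lies in $E_v$ and satisfies $p_\alpha\restriction v=h\restriction v$. ∎

Let $X$ be a countable set and $\delta$ an inaccessible cardinal.

- $X$ *captures* $D\subseteq\mathbb Q_\delta$ if $X\cap\cup d\in d$ for some $d\in D\cap X$.
- $X$ is *$\delta$-generic* if it captures every predense $D\subseteq\mathbb Q_\delta$ with $D\in X$.
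- $\mathrm{val}_\delta(X)=\{f(X\cap Z): f,Z\in X\cap V_\delta,\ f\text{ a function with domain }\mathcal P_{\omega_1}(Z)\}$.

These notions depend only on $X\cap V_{\delta+1}$.

Fix any regular $\theta>|V_{\kappa+2}|$. A *hull* is a countable $X\prec H_\theta$ with $\kappa\in X$.

**Lemma 3.2.** Let $X$ be a hull, $\gamma\in X\cap\kappa$, $D\in X$ predense in $\mathbb Q_\kappa$, and $x\in V_\kappa$. Then there is a hull $Y\supseteq X$ such that $Y\cap V_\gamma=X\cap V_\gamma$, $Y$ captures $D$, and $x\in\mathrm{val}_\kappa(Y)$.

*Proof.* We may assume $\gamma\ge\omega$. Let $\Phi$ be the set of functions $V_\kappa\to V_\kappa$, and let $\Omega=V_\gamma\cup\Phi$. For countable $t\subseteq\Omega$ and $x'\in V_\kappa$, a *solution* for $(t,x')$ is a nonempty countable $y\subseteq V_\kappa$ such that:

- $y$ is closed under ordered pairs and under every function in $t\cap\Phi$;
- $y\cap V_\gamma=t\cap V_\gamma$;
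- $y$ captures $D$, and $x'\in\mathrm{val}_\kappa(y)$.

Call $t$ *bad* if $(t,x')$ has no solution for some $x'\in V_\kappa$. Clearly
$$\text{if $t$ is bad, $t\subseteq t'$ and $t\cap V_\gamma=t'\cap V_\gamma$, then $t'$ is bad.}\tag{1}$$

*Step 1. If $V_\gamma\subseteq s\subseteq\Omega$ and $|s|<\kappa$, then the bad subsets of $s$ are nonstationary in $\mathcal P_{\omega_1}(s)$.*

Suppose not. Fix a bijection $\pi:s\to Z$ with $Z\in V_\kappa$. Then
$$a=\{\pi''t:t\subseteq s\text{ is bad}\}\in\mathbb Q_\kappa.$$
Choose $f:\mathcal P_{\omega_1}(Z)\to V_\kappa$ so that $(t,f(\pi''t))$ has no solution whenever $t\subseteq s$ is bad. Since $\kappa$ is inaccessible, $f\in V_\kappa$.

Some $d\in D$ is compatible with $a$. So there is a hull $Y$ containing $\pi,f,d$ with $Y\cap Z\in a$ and $Y\cap\cup d\in d$. Put $t=Y\cap s$. Then $\pi''t=Y\cap Z$, so $t$ is bad. But $Y\cap V_\kappa$ is a solution for $(t,f(Y\cap Z))$, a contradiction.

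*Step 2. The bad sets are nonstationary in $\mathcal P_{\omega_1}(\Omega)$.*

For each $s$ as in Step 1, choose a function $s^{<\omega}\to s$ under which no bad subset of $s$ is closed. Write $\mathrm{cl}_s$ for closure under it.

Let $I=[\Omega]^{<\omega}$. For $u\in\mathcal P_\kappa(I)$ and $e\in u$, put
$$s(u)=V_\gamma\cup\bigcup u,\qquad h_u(e)=\mathrm{cl}_{s(u)}(e)\cap V_\gamma.$$
Lemma 3.1 gives $h:I\to\mathcal P_{\omega_1}(V_\gamma)$. Club many $t$ satisfy $h(e)\subseteq t$ for all finite $e\subseteq t$.

Given such a $t$, choose $u\supseteq[t]^{<\omega}$ such that $h_u$ agrees with $h$ on $[t]^{<\omega}$. Let $t'=\mathrm{cl}_{s(u)}(t)$. Then $t'$ is not bad, and
$$t'\cap V_\gamma=\bigcup\{h(e):e\in[t]^{<\omega}\}=t\cap V_\gamma .$$
By (1), $t$ is not bad.

*Step 3. Construction of $Y$.*

The set of bad sets is definable from $\kappa,\gamma,D$. So $X$ contains a function witnessing Step 2, and $X\cap\Omega$ is not bad. Let $y$ be a solution for $(X\cap\Omega,x)$, and put
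$$Y=\{g(v):g\in X\text{ is a function with domain }V_\kappa,\ v\in y\}.$$
Then $X\cup y\subseteq Y$. The Tarski–Vaught test gives $Y\prec H_\theta$, because $y$ is closed under pairs and $X$ contains the required Skolem functions on $V_\kappa$.

Suppose $g(v)\in V_\kappa$. Replacing the values of $g$ outside $V_\kappa$ by $\emptyset$ gives a member of $X\cap\Phi$, so $g(v)\in y$. Thus $Y\cap V_\kappa=y$, and $Y$ is as required. ∎

We can now prescribe $\mathrm{val}_\kappa(Y)$ exactly.

**Lemma 3.3.** Let $X$ be a hull and $\gamma\in X\cap\kappa$. Let $P\prec H_\chi$ be countable, where $\chi>|H_\theta|$ is regular and $X,\kappa,\theta\in P$. Then there is a $\kappa$-generic hull $Y\supseteq X$ with
$$Y\cap V_\gamma=X\cap V_\gamma\quad\text{and}\quad\mathrm{val}_\kappa(Y)=P\cap V_\kappa.$$

*Proof.* We build hulls $X=X_0\subseteq X_1\subseteq\cdots$, each an element and hence a subset of $P$. We also build ordinals $\gamma=\gamma_0<\gamma_1<\cdots$ with $\gamma_n\in X_n\cap\kappa$.

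At stage $n$ we are given a predense $D_n\in X_n$ and some $x_n\in P\cap V_\kappa$. By Lemma 3.2 and elementarity, there is a hull $X_{n+1}\in P$ extending $X_n$ such that $X_{n+1}\cap V_{\gamma_n}=X_n\cap V_{\gamma_n}$, $X_{n+1}$ captures $D_n$, and $x_n\in\mathrm{val}_\kappa(X_{n+1})$. Choose $\gamma_{n+1}$ above the ranks of witnesses to the last two facts.

Let $Y=\bigcup_nX_n$. By bookkeeping, arrange that the $D_n$ list all predense sets in $Y$, the $x_n$ list $P\cap V_\kappa$, and the $\gamma_n$ are cofinal in $Y\cap\kappa$.

For each $n$ we have $Y\cap V_{\gamma_n}=X_n\cap V_{\gamma_n}$. So $Y$ is $\kappa$-generic and $P\cap V_\kappa\subseteq\mathrm{val}_\kappa(Y)$. Conversely, any $f,Z\in Y\cap V_\kappa$ lie in $X_n\cap V_{\gamma_n}$ for some $n$. Then $f(Y\cap Z)=f(X_n\cap Z)\in P$. ∎

Call an inaccessible $\delta$ *flexible* if for all $a,A\in\mathbb Q_\delta$ the set
$$b_\delta(a,A)=\{X\in\mathcal P_{\omega_1}(V_{\delta+1}): X\text{ is $\delta$-generic},\ X\cap\cup a\in a,\ \mathrm{val}_\delta(X)\cap\cup A\in A\}$$
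is stationary. If $\delta<\kappa$ is flexible, then $b_\delta(a,A)\le a$ in $\mathbb Q_\kappa$.

**Lemma 3.4.** The set of flexible $\delta<\kappa$ belongs to $U$.

*Proof.* We first show that $\kappa$ is flexible. Let $a,A\in\mathbb Q_\kappa$ and $k:V_{\kappa+1}^{<\omega}\to V_{\kappa+1}$ be given. Take a hull $X$ containing $a$ and $k$ with $X\cap\cup a\in a$. Take $\gamma\in X\cap\kappa$ with $a\in V_\gamma$. Take $P$ as in Lemma 3.3 with $P\cap\cup A\in A$. For the resulting $Y$, the set $Y\cap V_{\kappa+1}$ is closed under $k$ and belongs to $b_\kappa(a,A)$.

The ultrapower by $U$ contains $V_{\kappa+1}$ and is closed under $\omega$-sequences. It therefore has the same sets $b_\kappa(a,A)$, and they are stationary there. So $\kappa$ is flexible in the ultrapower. ∎

## 4. The generic embedding

Let $G\subseteq\mathbb Q_\kappa$ be $V$-generic, with embedding $j:V\to N$. Let $\mathbb R^*=\mathbb R\cap V[G]$. Let $\Delta$ be the set of $V$-inaccessible $\delta<\kappa$ such that $G_\delta=G\cap\mathbb Q_\delta$ is $V$-generic for $\mathbb Q_\delta$. The symbols $V_\alpha$, $H_\theta$ and $\kappa^+$ always refer to $V$.

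**Lemma 4.1.**

1. If $b_\delta(a,A)\in G$, then $\delta\in\Delta$. Hence $\Delta$ is unbounded in $\kappa$.
2. $N$ is wellfounded and closed under $\omega$-sequences in $V[G]$.
3. Every member of $\mathbb R^*$ lies in $V[G_\delta]$ for some $\delta\in\Delta$, and $\kappa=\omega_1^{V[G]}$.

*Proof.* (1) Let $D\subseteq\mathbb Q_\delta$ be predense. Almost every $X\in b_\delta(a,A)$ contains $D$, and so captures it through some $d(X)\in D\cap X$. By normality, $d(X)$ has a constant value $d$ on a condition in $G$. That condition lies below $d$, so $d\in G$.

Two members $d,d'$ of $G_\delta$ have a greatest lower bound with support $(\cup d)\cup(\cup d')$. Hence $G_\delta$ is a filter. Unboundedness of $\Delta$ follows from Lemma 3.4 by density.

(2) Let $\dot c_n$, for $n<\omega$, name elements of $N$. Choose maximal antichains $D_n$ and, for $d\in D_n$, functions $f_{n,d}$ on $\mathcal P_{\omega_1}(\cup d)$ such that $d\Vdash\dot c_n=[f_{n,d}]$.

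Given a condition $a$, choose a flexible $\delta$ with $a\in\mathbb Q_\delta$ and each $D_n\cap\mathbb Q_\delta$ predense in $\mathbb Q_\delta$. The last requirement holds on a club of $\delta$. Almost every $X\in b_\delta(a,a)$ captures each $D_n\cap\mathbb Q_\delta$, say through $d_n(X)$. Put
$$f(X)=\langle f_{n,d_n(X)}(X\cap\cup d_n(X)):n<\omega\rangle .$$
By normality, as in (1), $b_\delta(a,a)$ forces that the $n$th term of $[f]$ is $\dot c_n$ for every $n$.

So every $\omega$-sequence from $N$ in $V[G]$ is represented in $N$. Since $N$ is an $\omega$-model of Foundation, it is wellfounded.

(3) By (2), each real is $[f]$ for some real-valued $f\in V_\delta$ with $\delta\in\Delta$. We have $n\in[f]$ iff $\{X:n\in f(X)\}\in G_\delta$, so $[f]\in V[G_\delta]$. Hence no real collapses $\kappa$. Each $Z\in V_\kappa$ is countable in $V[G]$, because $j''Z$ is countable in $N$. ∎

For $\delta<\kappa$ put $N_\delta=\{[f]:f\in V_\delta\}$. For every $Z\in V_\kappa$, the sequence $\langle N_\delta\cap j(Z):\delta<\kappa\rangle$ is a filtration of $j(Z)$ in $V[G]$. Since $|\mathbb Q_\kappa|=\kappa$, the cardinal $\kappa^+$ is preserved. It follows that
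$$j(\alpha)<\kappa^+\quad\text{for all }\alpha<\kappa.\tag{2}$$

**Lemma 4.2 (Steering).** For all $A\in\mathbb Q_\kappa$ and $E\in U$, the set
$$\{\delta\in E:N_\delta\cap j(\cup A)\in j(A)\}$$
is stationary in $V[G]$. In particular, $E$ is stationary in $V[G]$.

*Proof.* Let $\dot K$ name a club subset of $\kappa$, and let $a$ be a condition. For each condition $d$ and each $\alpha<\kappa$, choose $d'\le d$ and $\beta>\alpha$ with $d'\Vdash\beta\in\dot K$. Take a flexible $\delta\in E$ such that $a\in V_\delta$ and $V_\delta$ is closed under these choices.

Suppose $b_\delta(a,A)\in G$. Then $G_\delta$ is generic, so $\dot K^G$ is unbounded in $\delta$. Hence $\delta\in\dot K^G$. Also $j''V_{\delta+1}\in j(b_\delta(a,A))$, and
$$\mathrm{val}_{j(\delta)}(j''V_{\delta+1})=\{j(f)(j''Z):f,Z\in V_\delta,\ \operatorname{dom}f=\mathcal P_{\omega_1}(Z)\}=N_\delta .$$
So $N_\delta\cap j(\cup A)\in j(A)$. Since $b_\delta(a,A)\le a$, the lemma follows by density. ∎

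## 5. The Solovay model

In $V$, fix a set of ordinals $p$ coding $V_{\kappa+2}$. In $V[G]$, let
$$W=L(p,\mathbb R^*).$$
Every element of $W$ is definable in $W$ from $p$, an ordinal and a real.

For $V$-inaccessible $\delta<\kappa$, a *$\delta$-Lévy set* is a set $\mathbb R\cap V[g]$, where $g\in V[G]$ is $V$-generic for $\mathrm{Col}(\omega,{<}\delta)$. These sets are countable in $V[G]$. The model $W$ computes this notion correctly, because it contains $V_\kappa$ and each such $g$ is coded by a real.

Let $\mu$ consist of all $B\subseteq\mathcal P_{\omega_1}(\mathbb R^*)$ in $W$ for which there are $z\in\mathbb R^*$ and $E\in U$ with the following property:

> for every $V$-inaccessible $\delta\in E$, every $\delta$-Lévy set containing $z$ belongs to $B$.

Since $U\in W$, we have $\mu\in W$.

**Lemma 5.1.** If $B\subseteq\mathcal P_{\omega_1}(\mathbb R^*)$ is in $W$, then $B$ or its complement is in $\mu$.

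*Proof.* Write $B=\{\sigma:W\models\varphi(\sigma,z,p,\xi)\}$. Let $\sigma=\mathbb R\cap V[g]$ be a $\delta$-Lévy set containing $z$. By Solovay's factor lemma, $V[g]=V[z][g_1]$ with $g_1$ generic over $V[z]$ for $\mathrm{Col}(\omega,{<}\delta)$.

Any member of $\mathbb R^*$ lies together with $g$ in some $V[G_\alpha]$, $\alpha\in\Delta$. That model is a generic extension of $V[g]$ by a poset of size less than $\kappa$. So Fact 2.2 applies to $\mathbb R^*$ over $V[g]$. In an outer model we obtain
$$\mathbb R^*=\mathbb R\cap V[z][g_1][g_2]$$
with $g_2$ generic for $\mathrm{Col}(\omega,{<}\kappa)$.

Let $\dot\sigma$ name the reals of the first of these two extensions, and $\dot{\mathbb R}$ the reals of the second. By weak homogeneity of both factors, $\sigma\in B$ if and only if
$$V[z]\models\ \Vdash_{\mathrm{Col}(\omega,<\delta)\times\mathrm{Col}(\omega,<\kappa)}\ L(p,\dot{\mathbb R})\models\varphi(\dot\sigma,z,p,\xi).$$
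This condition depends on $\delta$ but not on $\sigma$. The set of $\delta$ satisfying it belongs to $V[z]$. By the Lévy–Solovay theorem, that set contains or is disjoint from a member of $U$. ∎

For $\omega\le\lambda<\kappa^+$, let $e_\lambda$ be the $L[p]$-least surjection $\kappa\to\lambda$. In $V[G]$, every member of $\kappa^\omega$ is coded by a real. Decoding and then applying $e_\lambda$ gives a surjection
$$\pi_\lambda:\mathbb R^*\to(\lambda^\omega)^{V[G]}.$$
The sequence of these surjections is in $W$. So for $\lambda<\kappa^+$, the sets $\lambda^\omega$ and $\mathcal P_{\omega_1}(\lambda^\omega)$ are the same in $W$, $N$ and $V[G]$.

Define $F^*\in W$ to be the set of pairs $(\lambda,B)\in W$ such that $\lambda<\kappa^+$ and $\{\sigma:\pi_\lambda''\sigma\in B\}\in\mu$.

**Lemma 5.2.** Let $(\lambda,B)\in W$ be a pair with $\lambda<\kappa^+$, and let $B'$ be the complement of $B$. The following hold in $V[G]$.

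1. $(\lambda,B)\in F^*$ or $(\lambda,B')\in F^*$.
2. Suppose $(\lambda,B)\in F^*$ and $\langle\sigma_\delta:\delta<\kappa\rangle$ is a filtration of $\lambda^\omega$. Then there are $E\in U$ and a club $K\subseteq\kappa$ with $\sigma_\delta\in B$ for all $\delta\in E\cap K$.
3. If $(\lambda,B)$ is decided, then $(\lambda,B)\in F^*$ iff $B$ contains a club.

*Proof.* Part (1) follows from Lemma 5.1.

For (2), put
$$\tau_\delta=\bigcup_{\alpha\in\Delta\cap\delta}\mathbb R\cap V[G_\alpha].$$
This is a filtration of $\mathbb R^*$. Let $z$ and $E$ witness that $\{\sigma:\pi_\lambda''\sigma\in B\}\in\mu$, with $E$ consisting of $V$-inaccessibles. There is a club $K$ of $\delta$ such that $z\in\tau_\delta$, $\pi_\lambda''\tau_\delta=\sigma_\delta$, and every ordinal below $\delta$ is coded by a real in $\tau_\delta$. For $\delta\in E\cap K$, Fact 2.2 and the remark after it show that $\tau_\delta$ is a $\delta$-Lévy set. So $\sigma_\delta\in B$.

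For (3), note that by (2) and Lemma 4.2, the second coordinate of any member of $F^*$ is stationary. Now apply (1). ∎

**Proposition 5.3.** Let $(\lambda,A)$ be a pair in $V$ with $\lambda<\kappa$. If $j(A)\in W$, then $(\lambda,A)$ is decided in $V$.

*Proof.* Otherwise $A$ and its complement $A'$ both belong to $\mathbb Q_\kappa$, with support $\lambda^\omega$. By (2), Lemma 5.2(1) and symmetry, we may assume $(j(\lambda),j(A))\in F^*$.

Apply Lemma 5.2(2) to the filtration $\sigma_\delta=N_\delta\cap j(\lambda^\omega)$. We get $E\in U$ and a club $K$ with $\sigma_\delta\in j(A)$ for all $\delta\in E\cap K$. Lemma 4.2, applied to $A'$, gives $\delta\in E\cap K$ with $\sigma_\delta\in j(A')$. This is a contradiction. ∎

## 6. Supercompactness of $\omega_1$

**Lemma 6.1.** Let $\beta<\kappa$. If every pair in $C_\beta$ is decided in $V$, then $j(C_{\beta+1})\in W$.

*Proof.* In $W$, define $\langle C^*_\xi:\xi<\kappa^+\rangle$ by the recursion for $C_\xi$, with $F^*$ in place of $F$. We show by induction that $C^N_\xi=C^*_\xi$ for all $\xi\le j(\beta)+1$. Limit stages are immediate.

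Suppose $\xi\le j(\beta)$ and $C^N_\xi=C^*_\xi$. Let $(\lambda,B)$ be a pair in this set. Then $B\in W$, and $\lambda<\kappa^+$ by (2). By elementarity, the pair is decided in $N$. By $(\ast)$, it is decided the same way in $V[G]$. So Lemma 5.2(3) gives
$$F^N\cap C^N_\xi=F^*\cap C^*_\xi .$$
Since $N$ and $W$ have the same $\xi^\omega$, the next levels agree. ∎

**Proof of Theorem B.** We show by induction on $\alpha\le\kappa$ that every pair in $C_\alpha$ is decided. Limit stages are immediate. If the claim holds for $C_\beta$, then $j(C_{\beta+1})\in W$ by Lemma 6.1. So it holds for $C_{\beta+1}$ by Proposition 5.3. Now apply Lemma 2.1. ∎

**Proof of Theorem A.** Let $\kappa$ be strongly compact, and let $\alpha$ be any ordinal. Take an ultrapower $i:V\to M$ by a $\kappa$-complete fine ultrafilter with $i(\kappa)>\alpha$. Then $M$ is closed under $\omega$-sequences.

Apply the proof of Theorem B in $M$ at $i(\kappa)$. It shows that every pair in $C^M_\alpha$ is decided in $M$. By $(\ast)$, each such pair is decided the same way in $V$. Hence $C^M_\xi=C_\xi$ for all $\xi\le\alpha$, by induction, and every pair in $C_\alpha$ is decided. Since $\alpha$ was arbitrary, Lemma 2.1 applies to $C^+$. ∎

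**Proof of Corollary C.** Work in ZF + DC, and let $\kappa=\omega_1$. Let $\nu$ be a countably complete fine ultrafilter on $\mathcal P_{\omega_1}(\mathcal P(\kappa))$. Let $\vec s$ enumerate a cofinal subset of $\mathcal P_{\omega_1}(\eta)$. Put $M=\mathrm{HOD}_{\{\nu,\vec s\}}$, a model of ZFC in which $\kappa$ is regular. By Theorem B, it suffices to show that $\kappa$ is $\kappa$-compact in $M$.

Let $\mathcal F$ be a $\kappa$-complete filter on $\kappa$ in $M$. It has an enumeration in $M$ of length less than $\eta$. Each term of $\vec s$ lies in $M$ and has order type less than $\kappa$. So every countable subfamily of $\mathcal F$ is contained in a subfamily that lies in $M$ and has size less than $\kappa$ there. It therefore has nonempty intersection.

Push $\nu$ forward by the map
$$\sigma\mapsto\min\{\alpha<\kappa:\alpha\in S\text{ for all }S\in\sigma\cap\mathcal F\}.$$
The result is a countably complete ultrafilter on $\kappa$. It extends $\mathcal F$ by fineness, and it is definable from $\nu$ and $\mathcal F$. So its restriction to $M$ lies in $M$ and is $\kappa$-complete there. ∎

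## 7. Determinacy

We return to the setting of Sections 3–5.

**Proposition 7.1.** Let $A\in C_\kappa$ be a set of reals. Then there are $w\in\mathbb R^*$ and trees $T,S\in V[w]$ such that $T,S$ are ${<}\kappa$-absolutely complementing in $V[w]$, and $T$ projects to $j(A)$ in $V[G]$.

*Proof.* By Section 6, $j(A)\in W$. Write $j(A)=\{x:W\models\varphi(x,z,p,\xi)\}$.

For $x\in\mathbb R^*$, Fact 2.2 applies to $\mathbb R^*$ over $L[p,z,x]$, as in Lemma 5.1. By homogeneity, $x\in j(A)$ iff $\mathrm{Col}(\omega,{<}\kappa)$ forces over $L[p,z,x]$ that $L(p,\dot{\mathbb R})\models\varphi(x,z,p,\xi)$. By reflection, there are an ordinal $\zeta$ and a formula $\psi$ such that for all $x\in\mathbb R^*$,
$$x\in j(A)\iff L_\zeta[p,z,x]\models\psi(p,\xi,z,x).$$
Put $c=(\zeta,p,\xi)$ and abbreviate the right side as $\Psi(c,z,x)$. This statement is absolute for transitive models of ZFC without Power Set.

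Choose $a\in G$ and a real-valued $f_0$ on $\mathcal P_{\omega_1}(\cup a)$ with $z=[f_0]$, such that $a$ forces the displayed equivalence. Explicitly, for every real-valued $f\in V_\kappa$ with domain of the form $\mathcal P_{\omega_1}(Z)$,
$$a\Vdash\quad\{X:f(X)\in A\}\in\dot G\iff\Psi(c,[f_0],[f]).\tag{3}$$
Here $[f]=\{n:\{X:n\in f(X)\}\in\dot G\}$. Enlarge $\theta$ so that $c\in H_\theta$. Bars will denote images under transitive collapse.

**Claim** (in $V$). Let $Y$ be a hull containing $A,a,f_0,c$, with $Y\cap\cup a\in a$. Put $z_Y=f_0(Y\cap\cup a)$. Suppose $h$ is $\bar Y$-generic for a poset of rank less than $\bar\kappa$, and $x,z_Y\in\bar Y[h]$ are reals. Then
$$x\in A\iff\Psi(\bar c,z_Y,x).$$

*Proof of the claim.* Let the poset be $\bar{\mathbb P}$. Choose $\gamma\in Y\cap\kappa$ with $a,\mathbb P,\mathcal P(\mathbb P)\in V_\gamma$. By Lemma 3.3, there is a $\kappa$-generic hull $Y'\supseteq Y$ with $Y'\cap V_\gamma=Y\cap V_\gamma$ and $x\in\mathrm{val}_\kappa(Y')$. Let $c'$ be the image of $c$ in $\bar Y'$.

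The natural elementary map $\bar Y\to\bar Y'$ fixes $\bar{\mathbb P}$ pointwise, and the two models have the same subsets of $\bar{\mathbb P}$. So the map lifts to $\bar Y[h]\to\bar Y'[h]$. This gives
$$\Psi(\bar c,z_Y,x)\iff\Psi(c',z_Y,x).$$

Since $Y'$ is $\kappa$-generic, the set $\{d\in\mathbb Q_\kappa\cap Y':Y'\cap\cup d\in d\}$ collapses to a $\bar Y'$-generic filter $g$ containing $\bar a$. If $d,Z\in Y'\cap V_\kappa$ and $d\subseteq\mathcal P_{\omega_1}(Z)$, then $\bar d\in g$ iff $Y'\cap Z\in d$. Indeed, $Y'\cap Z\in d$ implies that $d$ is stationary, by elementarity.

Write $x=f(Y'\cap Z)$ with $f\in Y'\cap V_\kappa$ real-valued. Then $g$ evaluates $[\bar f]$ as $x$ and $[\bar f_0]$ as $z_Y$. Applying (3) in $\bar Y'$ gives $x\in A\iff\Psi(c',z_Y,x)$. This proves the claim.

Now work in $V[G]$. Call $(Y,h)$ a *witness for $x$* if:

- $Y\prec H_\theta$ is countable, contains $\kappa,A,a,f_0,c$, and includes $\cup a$;
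- $h$ is $\bar Y$-generic for a poset of rank less than $\bar\kappa$;
- $x,z\in\bar Y[h]$.

Every $x\in\mathbb R^*$ has a witness. Take $\alpha\in\Delta$ with $x,z\in V[G_\alpha]$, take $Y\supseteq V_{\alpha+\omega}$, and let $h=G_\alpha$.

For any witness, $j''Y\in N$ is a countable elementary submodel of $j(H_\theta)$ with collapse $\bar Y$. Its intersection with $j(\cup a)$ is $j''\cup a$, which lies in $j(a)$. Also $j(f_0)(j''\cup a)=z$. So the claim, applied in $N$, gives
$$x\in j(A)\iff\Psi(\bar c,z,x).$$

Choose $w\in\mathbb R^*$ such that $z\in V[w]$ and $\cup a$ is countable in $V[w]$. In $V[w]$, let $T$ be the tree of attempts to build $x$ and a witness for which $\Psi(\bar c,z,x)$ holds. A branch lists $Y$, closing under fixed Skolem functions and including the parameters and a fixed enumeration of $\cup a$. It also records the elementary diagram of $Y$. The remaining requirements form a $\Sigma^1_1$ statement about this diagram, $z$ and $x$, and the branch supplies a real verifying it. Define $S$ in the same way with $\neg\Psi$.

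In $V[G]$, the trees $T$ and $S$ project to $j(A)$ and its complement. Every condition in a poset of $V[w]$ of size less than $\kappa$ belongs to a $V[w]$-generic filter in $V[G]$. By absoluteness of wellfoundedness, $T$ and $S$ are therefore ${<}\kappa$-absolutely complementing in $V[w]$. ∎

**Proof of Theorem D.** Suppose $\kappa$ is $\kappa$-compact and a limit of Woodin cardinals. By Fact 2.2, $\mathbb R^*=\mathbb R\cap V[g]$ for some $V$-generic $g\subseteq\mathrm{Col}(\omega,{<}\kappa)$ in an outer model.

Let $\mathrm{Hom}^*$ consist of the projections in $\mathbb R^*$ of trees that are ${<}\kappa$-absolutely complemented in some $V[g\restriction\alpha]$, $\alpha<\kappa$. Woodin's derived model theorem [St1] states that $L(\mathrm{Hom}^*,\mathbb R^*)\models\mathsf{AD}^+$.

Let $A\in C_\kappa$ be a set of reals. By Proposition 7.1, $j(A)\in\mathrm{Hom}^*$. Since $\mathsf{AD}^+$ passes to inner models with the same reals [L2], it holds in $L(j(A),\mathbb R^*)$. By elementarity, it holds in $L(A,\mathbb R)$.

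It follows that $C_\kappa\models\mathsf{AD}^+$. Indeed, winning strategies and $\infty$-Borel codes can be found in $L_\kappa(A,\mathbb R)\subseteq C_\kappa$, and by the coding lemma every instance of ordinal determinacy lies in some such model. Finally, $\mathsf{AD}^+$ and supercompactness of $\omega_1$ together imply $\mathsf{AD}_{\mathbb R}$ [IT].

If $\kappa$ is strongly compact, any set of reals $A\in C^+$ belongs to $C^M_{i(\kappa)}$ for some $i:V\to M$ as in the proof of Theorem A. The preceding argument, run in $M$, gives $L(A,\mathbb R)\models\mathsf{AD}^+$. So $C^+$ satisfies $\mathsf{AD}^+$ and $\mathsf{AD}_{\mathbb R}$ as well. ∎
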